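# The Navigability Threshold of Geometric Routing in Geometric Inhomogeneous Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric routing forwards a packet to the neighbor closest to the target and ignores vertex weights. Chiu, Kaufmann, Lakis and Schaller proved that it succeeds with constant probability in Geometric Inhomogeneous Random Graphs (GIRGs) with power-law exponent $\tau\in(2,3)$ and decay parameter $\alpha>\tau-1$. We determine the full range of parameters in which this holds. For $\alpha<\tau-1$, the success probability is $n^{-(\tau-1-\alpha)/(2-\alpha)+o(1)}$. On the critical line $\alpha=\tau-1$, under a regularity condition met by the standard versions of the model, there is a second transition: the success probability stays bounded away from zero if and only if $\tau<2+1/e$. Successful paths then have $(C_\tau+o(1))\log\log n$ hops for an explicit $C_\tau$, which is more than twice the average distance. For $\alpha>\tau-1$, we determine the length of the whole path up to bounded fluctuations.

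## 1 Introduction

Milgram's experiment [12] suggested that people can find short paths in a social network from local information. Kleinberg [10] turned this into an algorithmic question about random graphs. For scale-free networks, a natural setting is the GIRG model [5], in which each vertex has a position and a power-law weight, and edges favor pairs that are close or heavy.

Bringmann et al. [7] analyzed *greedy routing* in GIRGs, which uses both positions and weights. It succeeds with constant probability for all $\tau\in(2,3)$ and $\alpha>1$. Chiu, Kaufmann, Lakis and Schaller [8] studied *geometric routing*, which uses positions only. For $\alpha>\tau-1$ they proved that it also succeeds with constant probability, and that the main part of its path has at most $(2+o(1))\log\log n/|\log(\tau-2)|$ hops. They argued informally that for $\alpha<\tau-1$, long edges to light vertices ("weak ties") make the protocol stall. To our knowledge, no theorem in either direction was available for $\alpha\le\tau-1$.

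**Our contributions.** We settle navigability in the remaining regimes and sharpen the path length in the known one.

| Regime | Success probability | Hops, given success |
|---|---|---|
| $\alpha>\tau-1$ | $\Omega(1)$, by [8] | $\frac{2\log\log n}{\lvert\log(\tau-2)\rvert}+O_{\mathbb P}(1)$ |
| $\alpha=\tau-1$, $\tau<2+1/e$ | $\Omega(1)$ | $(C_\tau+o(1))\log\log n$ |
| $\alpha=\tau-1$, $\tau=2+1/e$ | at most $(\log\log n)^{-\Omega(1)}$ | |
| $\alpha=\tau-1$, $\tau>2+1/e$ | $(\log n)^{-\Theta(1)}$ | |
| $\alpha<\tau-1$ | $n^{-\frac{\tau-1-\alpha}{2-\alpha}+o(1)}$ | |

The three critical rows assume condition (R) of Section 2.1.

### 1.1 Related Works

**Rigorous results in GIRGs.** The closest work is [8]. From it and from [7] we take the two-phase picture of the trajectory, the objective $\varphi$, and the division into a start phase, a main part and an end phase. Both papers expose the graph in layers that the path crosses monotonically. For $\alpha\le\tau-1$ the weights along the path are far from monotone, so we need a different method.

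**Mean-field analysis and simulations.** Boguñá, Krioukov and Claffy [3] observed navigable and non-navigable regions in simulations. A mean-field argument of Boguñá and Krioukov [2] gives the criterion $\alpha>1+1/d$ in our notation. Theorem 1 shows that the threshold in GIRGs does not depend on $d$. The same paper [2] reports numerically that path lengths have bounded fluctuations, which Theorem 2(b) confirms in the sense of tightness.

**Navigation on Poisson processes.** Draief and Ganesh [9] noted that a greedy hop biases the remaining point process. Bordenave [4, Lemma 4.2] identified this bias as a thinning, in a model without weights. Lemma 2(i) below is his observation in our setting. The recursion that appears on the critical line is Lindley's [11], and its stationary law is the classical one of the D/M/1 queue [1].

## 2 Preliminaries

### 2.1 Geometric Inhomogeneous Random Graphs

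We use the model of [8]. The space is the $d$-dimensional torus of volume $n$ with the maximum norm. A *point* is a pair $u=(x_u,w_u)$ of a position and a weight $w_u\ge1$. The vertices form a Poisson process with intensity $\mu(du)=dx\,f(w)\,dw$, where $f(w)=\Theta(w^{-\tau})$ is a probability density and $2<\tau<3$.

Two vertices are joined independently with probability
$$p(u,v)=\Theta(\min\{1,z^\alpha\}),\qquad z=\frac{w_uw_v}{\|x_u-x_v\|^d},$$
where $\alpha>1$. For $\alpha=\infty$ this means that $p=\Theta(1)$ when $z$ exceeds one positive constant and $p=0$ when $z$ is below another. In upper bounds we may then use $\alpha=3$.

On the critical line our proofs need leading constants. **When $\alpha=\tau-1$, and only then, we assume** that for some $c_f,c_p,\eta>0$,
$$f(w)=c_fw^{-\tau}\bigl(1+O(w^{-\eta})\bigr),\qquad p(u,v)=c_pz^\alpha\bigl(1+O(z^\eta)\bigr)\ \text{ for } z\le1.\tag{R}$$
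This holds for Pareto weights with any of the kernels $\min\{1,cz^\alpha\}$, $1-e^{-z^\alpha}$ and $(1+1/z)^{-\alpha}$.

We add a source $s$ and a target $t$ of constant weights, with $\|x_s-x_t\|^d=\Theta(n)$, as is typical for a random pair. Throughout,
$$\beta=\tau-2,\qquad b=\log(1/\beta),\qquad a=\alpha-1,$$
$$D_u=\|x_u-x_t\|,\qquad \varphi(u)=w_u/D_u^d,\qquad B(r)=\{u:D_u<r\}.$$
Logarithms are natural. Positive constants $c,C$ may change from line to line. They do not depend on $n$ or on the auxiliary parameters $K,T$, unless a subscript says so.

### 2.2 Properties of GIRGs

The average distance in the giant component is a.a.s. $(2+o(1))b^{-1}\log\log n$ [6]. The neighbors of a fixed point $v$ have intensity $\nu_v(du)=p(u,v)\,\mu(du)$.

**Lemma 1.** *For every point $v$:*

(i) $\nu_v(\{w_u\ge W\})\le Cw_vW^{-\beta}$ *for $W\ge1$. In particular, $\nu_v$ has total mass at most $Cw_v$.*

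(ii) $\nu_v(\{\|x_u-x_v\|\ge r\})\le Cw_v(w_v/r^d)^c$.

(iii) $\nu_v(B(r))\le Cr^d\varphi(v)$ *for $r\le D_v/2$.*

*Proof.* For (i), use $\int p(u,v)\,dx_u\le Cw_uw_v$. If $1\le\gamma<\min\{\alpha,\tau-1\}$, then $p\le Cz^\gamma$ and the weights have a finite $\gamma$-th moment. Integrating over positions gives (ii) with $\gamma>1$ and (iii) with $\gamma=1$. ∎

### 2.3 Geometric Routing

The packet starts at $v_0=s$. From $v_k$ it moves to the neighbor $v_{k+1}$ closest to $x_t$, provided that this neighbor is closer to $x_t$ than $v_k$ is. If there is no such neighbor, the routing fails. The path is *active at time $k$* if $v_k$ exists and $v_k\ne t$.

Let $P_n$ be the probability of reaching $t$, and let $H_n$ be the number of hops. The only result of [8] that we use is the following.

**Theorem** (Chiu, Kaufmann, Lakis, Schaller [8]). *If $2<\tau<3$ and $\tau-1<\alpha\le\infty$, then $P_n=\Omega(1)$.*

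## 3 Results

### 3.1 Geometric routing in all regimes

**Theorem 1 (Success probability).** *Let $2<\tau<3$ and $1<\alpha\le\infty$, and assume (R) if $\alpha=\tau-1$. Then $P_n=\Omega(1)$ if and only if*
$$\alpha>\tau-1,\qquad\text{or}\qquad \alpha=\tau-1\ \text{ and }\ \tau<2+1/e.$$
*More precisely:*

(a) *If $\alpha=\tau-1$ and $\tau<2+1/e$, then $P_n=\Omega(1)$.*

(b) *If $\alpha=\tau-1$ and $\tau=2+1/e$, then $P_n\le(\log\log n)^{-\Omega(1)}$.*

(c) *If $\alpha=\tau-1$ and $\tau>2+1/e$, then $P_n=(\log n)^{-\Theta(1)}$.*

(d) *If $\alpha<\tau-1$, then $P_n=n^{-\lambda+o(1)}$, where $\lambda=\dfrac{\tau-1-\alpha}{2-\alpha}=\dfrac{\beta-a}{1-a}$.*

We do not determine the exponents in (b) and (c). Note also that $P_n$ averages over the graph, and the lower bound in (d) uses a vertex heavier than the typical maximum weight.

For $\tau<2+1/e$ we have $b>1$, so $1-\theta=\beta^\theta$ has a unique solution $\theta\in(0,1)$. Define
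$$\sigma=\int_\beta^1\theta\rho^{\theta-1}\log\frac1{1+\beta-\rho}\,d\rho,\qquad C_\tau=\frac1{b-1}+\frac1\sigma .$$

**Theorem 2 (Path length).** *Condition on success.*

(a) *If $\alpha=\tau-1$, $\tau<2+1/e$ and (R) holds, then $H_n/\log\log n\to C_\tau$ in probability.*

(b) *If $\alpha>\tau-1$, then the sequence $H_n-2b^{-1}\log\log n$ is tight.*

Since $\theta<1$ and $\log\frac1{1-\rho}$ is increasing, $\sigma<\int_0^1\log\frac1{1-\rho}\,d\rho=1$. Hence $C_\tau>b/(b-1)\ge4/b$. The paths in (a) are therefore more than twice as long as the average distance.

### 3.2 Typical Trajectory

Apart from the notation (1), this subsection is informal and is not used in the proofs. For a point $v$, put
$$X=\log w_v,\quad L=\log D_v^d,\quad Q=L-X,\quad \ell=\min\{X/\beta,\,Q\},\quad \hat L=Q+\beta\ell=\min\{L,(1+\beta)Q\}.\tag{1}$$
A subscript $k$ refers to $v_k$. The first phase of the routing corresponds to $\ell=X/\beta$, and the second to $\ell=Q$.

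The neighbors of $v$ at distance $r$ have weight density proportional to $w^{\alpha-\tau}$, up to a cutoff at $r^d/w_v$. This gives three behaviors.

**Above the critical line.** The mass sits at the cutoff, and $X_{k+1}\approx\ell_k$. This is the trajectory found in [8].

**Below the critical line.** The mass sits at constant weights, so the packet keeps landing on light vertices and soon gets stuck. The cheapest way to succeed is to force every hop to the cutoff.

**On the critical line.** The density is $1/w$, so $X_{k+1}\approx U_k\ell_k$ with $U_k$ uniform on $[0,1]$. In the first phase, $\log X_k$ is then a random walk with increments $b+\log U_k$. Their mean $b-1$ is positive exactly when $\tau<2+1/e$.

In the second phase, a small $U_k$ throws the packet back into the first phase, and it must climb again. These setbacks behave like the busy periods of a queue. The constant $\sigma$ is the resulting average decrease of $\log L_k$ per hop.

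### 3.3 Proof Overview

#### 3.3.1 Formalizing the Trajectory: The Deficit

Each hop reveals that certain vertices do not exist. We keep track of the total intensity that has been ruled out in this way.

Let $\mathcal F_k$ be the history of the path up to time $k$. Let $B_k=B(D_{v_k})$ if the path is active at time $k$, and $B_k=\emptyset$ otherwise. Define
$$h_k(u)=\prod_{i<k}(1-p(u,v_i)),\qquad \tilde\nu_k=h_k\,\nu_{v_k},\qquad E_k=\tilde\nu_k(B_{k+1}),$$
$$G_k^W=\int_{B_k\cap\{w_u\ge W\}}(1-h_k)\,d\mu .$$
We call $G_k=G_k^1$ the *deficit*.

**Lemma 2 (Exposure).**

(i) *Given $\mathcal F_k$, an active $v_k$ is adjacent to $t$ with probability $p(v_k,t)$. Independently, its other neighbors in $B_k$ form a Poisson process with intensity $\tilde\nu_k$. Thus, on $B_k\setminus\{t\}$,*
$$\mathbb P[v_{k+1}\in du\mid\mathcal F_k]=(1-p(v_k,t))\,e^{-\tilde\nu_k(B(D_u))}\,\tilde\nu_k(du).\tag{2}$$

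(ii) *If $A\subseteq B_k\cap\{w_u\ge W\}$, then $0\le\nu_{v_k}(A)-\tilde\nu_k(A)\le G_k^W\sup_{u\in A}p(u,v_k)$.*

(iii) *For $j\le k$ we have $G_k^W\le G_j^W+\sum_{j\le i<k}\tilde\nu_i(B_k\cap\{w_u\ge W\})$, and the $i$-th summand is at most $E_i$.*

(iv) *$\mathbb P[E_k>y\mid\mathcal F_k]\le e^{-y}$, and $\mathbb P[\max_{k\le T}G_k>4T]\le e^{-T}$.*

*Proof.* We show by induction that, given $\mathcal F_k$, the vertices of $B_k\setminus\{t\}$ form a Poisson process with intensity $h_k\mu$, and that no edge within $B_k\cup\{v_k\}$ has been examined. Mark these vertices according to adjacency to $v_k$. Neighbors and non-neighbors are independent Poisson processes with intensities $\tilde\nu_k$ and $h_{k+1}\mu$. The next hop depends only on the neighbors and on the edge to $t$, and $B_{k+1}$ contains no neighbor. This completes the induction and proves (i).

Part (ii) is immediate, and (iii) follows from $h_i-h_{i+1}=h_i\,p(\cdot,v_i)$. If $E_k>y$, then the ball around $t$ of $\tilde\nu_k$-mass $y$ contains no neighbor of $v_k$, which gives the first bound in (iv). Hence $\mathbb E[e^{E_k/2}\mid\mathcal F_k]\le2$, and $\mathbb P[\sum_{i<T}E_i>4T]\le2^Te^{-2T}\le e^{-T}$. ∎

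By Lemma 1(i), we always have $G_1\le C$. Together with (2), the same lemma gives, for finite $\alpha$ and all $W\ge1$,
$$\mathbb P\bigl[W\le w_{v_1}\le2W,\ D_{v_1}\ge D_s-1\bigr]\ge cW^{1-\tau}.\tag{3}$$

The next lemma covers the main part of the routing on the critical line. It is proved in Appendix B.

**Lemma 3 (Trajectory lemma).** *Let $\alpha=\tau-1$, $\beta<1/e$ and $\varepsilon>0$. Let $K$ be a sufficiently large integer, and let $n$ be large in terms of $K$ and $\varepsilon$. Suppose that the path is active at time $k_0$, with*
$$e^K\le X_{k_0}\le e^{2K},\qquad G_{k_0}\le5e^{2K},\qquad D_{v_{k_0}}\ge D_s/2.\tag{4}$$
*Given $\mathcal F_{k_0}$, with probability at least $1-\varepsilon$ there is a $\zeta$ with $|\zeta/\log\log n-C_\tau|\le\varepsilon$ such that the path is active at time $k_0+\zeta$ and $L_{k_0+\zeta}\le e^{K+1}$.*

#### 3.3.2 Where the Next Hop Lands

The following lemmas are proved in Appendix A. In each of them the path is active at time $k$, we write $v=v_k$ and $\ell=\ell_k$, and probabilities are conditional on $\mathcal F_k$.

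**Lemma 4 (Weak ties end the path).** *Let $\alpha\le\tau-1$ and $T\ge C$. Suppose that $G_k\le4T$ and $1/\varphi(v)\ge T^2\log(Tw_v)$. Then the path is inactive at time $k+2$ with probability at least $cT^{-a}/\log(Tw_v)$.*

**Lemma 5 (A hop on the critical line).** *Let $\alpha=\tau-1$, $\ell\ge C$ and $G_k\le e^{\sqrt\ell}$. The next hop can be coupled with a uniform variable $U_k\in[0,1]$ so that, with probability at least $1-\ell^{-1/3}$, the path stays active and*
$$X_{k+1}=U_k\ell,\qquad L_{k+1}=\hat L_k+O(\log\ell),\qquad E_k\le\log\ell .$$

**Lemma 6 (A hop above the critical line).** *Let $\alpha>\tau-1$ and $\ell\ge C$, and suppose that $G_k^W\le\ell$ for some $W\le e^{\beta\ell}$. With probability at least $1-C/\ell$, the path stays active and*
$$X_{k+1}=\ell+O(\log\ell),\qquad L_{k+1}=\hat L_k+O(\log\ell),\qquad E_k\le\log\ell .$$

**Lemma 7 (A hop below the critical line).** *Let $\alpha<\tau-1$. Fix $\kappa\in(\beta-a,\lambda)$, put $\delta=(1-a)(\lambda-\kappa)\in(0,\kappa)$, and let $T\ge C$. If $\varphi(v)\le2^{-d}$, there is a set $\mathcal A(v)$ such that, for a constant $C_1$,*
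$$\int_{\mathcal A(v)}\varphi^\kappa\,d\nu_v\le C_1T^2\,\varphi(v)^\kappa\bigl(w_v^{-\delta}+\varphi(v)^\delta\bigr).$$
*If moreover $G_k\le4T$, the probability that the path stays active with $v_{k+1}\notin\mathcal A(v)$ is at most $2e^{-T}$.*

We call a step *regular* if the hypotheses and conclusions of Lemma 5 or Lemma 6, according to the regime, hold for it. Let $\pi_k$ be the error probability in that lemma. Summing conditional probabilities shows that, for every $y>0$,
$$\mathbb P\Bigl[\text{there is a first irregular step }k,\ \text{the hypotheses hold at }k,\ \text{and }\textstyle\sum_{i\le k}\pi_i\le y\Bigr]\le y.\tag{5}$$
The same holds if steps are counted from a stopping time.

On the critical line we generate the path hop by hop. We use the coupling of Lemma 5 whenever its hypotheses hold, and an independent uniform $U_k$ otherwise. The $U_k$ are then i.i.d.

#### 3.3.3 Proof of Theorems 1(a) and 2(a)

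Fix $\varepsilon\in(0,1/2)$ and a large integer $K$, and put $T=\lceil e^{2K}\rceil$. Let $k_0$ be the first active time with $X_k\ge e^K$. Call the start *good* if $k_0\le T$ and (4) holds.

*Start phase.* By (3), the start is good with probability at least $c_K>0$. If the routing succeeds without a good start, then one of the following occurs.

1. $G_k>4T$ for some $k\le T$. This has probability at most $e^{-T}$.
2. A hop from some $v_k$ with $k<\min\{k_0,T\}$ has length at least $D_s/(2T)$. These vertices have bounded weight, so this has probability $o(1)$, by Lemma 1(ii) and the bound on $p(v_k,t)$.
3. Such a hop leads to a vertex with $X>e^{2K}$. By Lemma 1(i), this has probability at most $CT\exp(e^K-\beta e^{2K})$.
4. None of these occurs, $k_0>T$, and the path is active at time $T$. By Lemma 4, this has probability at most $(1-cT^{-\beta}e^{-K})^{\lfloor T/2\rfloor}$.

The last bound tends to $0$ as $K\to\infty$, because $\beta<1/2$. So for large $K$, success without a good start has probability at most $\varepsilon+o(1)$.

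*Main part.* After a good start, Lemma 3 applies. With probability at least $1-\varepsilon$, after $(C_\tau\pm\varepsilon)\log\log n$ further hops the path is active in the ball $\{u:D_u^d\le\exp(e^{K+1})\}$.

*End phase.* By Lemma 2(i), the first active vertex in this ball is adjacent to $t$ with conditional probability at least $c'_K>0$. Hence $P_n\ge c_Kc'_K/2$, which proves Theorem 1(a).

The path never leaves the ball, which contains $O_K(1)$ vertices in expectation. Therefore
$$\mathbb P\bigl[\text{success and }|H_n/\log\log n-C_\tau|>2\varepsilon\bigr]\le2\varepsilon+o(1).$$
Since $\varepsilon$ is arbitrary and $P_n=\Omega(1)$, Theorem 2(a) follows. ∎

Theorem 1(b) and (c) are proved in Appendix C, Theorem 1(d) in Appendix D, and Theorem 2(b) in Appendix E.

## A Proofs of Section 3.3.2

Fix $v$ and write $D=D_v$. For $0<r<D$, put
$$q(x)=\frac{w_v}{\|x-x_v\|^d},\qquad q_r=\frac{w_v}{(D-r)^d},\qquad V_r=\min\{r,D-r\}^d,\qquad J(r)=\int_{\|x-x_t\|<r}q^{1+\beta}\,dx .$$
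On $B(r)$ we have $q\le q_r$.

**Lemma 8.**

(i) *For fixed $\gamma>1$ and $0\le\varepsilon<\gamma-1$,*
$$\int_{\|x-x_t\|<r}q^\gamma\,(q_r/q)^\varepsilon\,dx=\Theta(V_r\,q_r^\gamma).$$
*Both $V_rq_r^\gamma$ and $J(r)$ increase continuously from $0$ to $\infty$ on $(0,D)$.*

(ii) *If $y\ge1$ and $|\log J(r)|\le y$, then $\log(1/q_r)=\ell+O(y)$ and $\log r^d=\hat L+O(y)$.*

*Proof.* (i) For the upper bound, use $q\le q_r$ if $r\le D/2$. Otherwise, integrate over $\{\|x-x_v\|\ge D-r\}$.

For the lower bound, let $\varrho=\min\{r,D-r\}$. Take the ball of radius $\varrho$ centered on a geodesic from $x_t$ to $x_v$, at distance $r-\varrho$ from $x_t$. It lies in the domain of integration and within distance $3(D-r)$ of $x_v$. The last claim follows from the definitions and these bounds.

(ii) If $r\le D/2$, then $\log(1/q_r)=Q+O(1)$, and (i) gives $\log r^d=(1+\beta)Q+O(y)$. Since $\log r^d\le L$, we get $Q\le X/\beta+O(y)$, so $\ell=Q+O(y)$.

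If $r>D/2$, then $\log r^d=L+O(1)$ and $J(r)=\Theta(w_vq_r^\beta)$, so $\log(1/q_r)=X/\beta+O(y)$. Since $\log(1/q_r)\le Q$, we get $\ell=X/\beta+O(y)$.

In both cases the claim follows from $\hat L=Q+\beta\ell$. ∎

By (i), if $\alpha<\infty$ and $q_r\le1$, then
$$\nu_v\bigl(B(r)\cap\{w_u\le2\}\bigr)\ge cV_rq_r^\alpha.\tag{6}$$

**Proof of Lemma 4.** Let $\varepsilon>0$ be a small constant and $m=\varepsilon T^{-a}/\log(Tw_v)$. Choose $r$ with $V_rq_r^\alpha=m$.

If $r\ge D/2$, then $V_r=(w_v^\alpha/m)^{1/a}$. If $r<D/2$, then $V_r\ge m(2^d\varphi(v))^{-\alpha}\ge c\varepsilon T^2$. In both cases $V_r\ge\varepsilon^{-1/a}T$ for large $T$, and in particular $q_r\le1$. Also $m\le(D-r)^dq_r^\alpha=w_vq_r^a$, so $\log(e/q_r)=O(\log(Tw_v))$.

Since $\alpha\le\tau-1$, we have $\int pf\,dw\le Cq^\alpha\log(e/q)$ at every position with $q\le1$. Lemma 8(i) then gives
$$\nu_v(B(r))\le Cm\log(e/q_r)=O(1).$$
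Points of $B(r)$ with weight at most $2$ have $p\le Cq_r^\alpha=Cm/V_r$. By (6) and Lemma 2(ii), their $\tilde\nu_k$-mass is at least $m(c-CT/V_r)$. This is at least $cm/2$ if $\varepsilon$ is small.

By (2), with probability $\Omega(m)$ the next vertex is $t$ or has weight at most $2$. In the second case, by Lemma 1(i), it has no neighbor in $B_{k+1}\setminus\{t\}$ with probability at least $e^{-C}$. ∎

**Proof of Lemma 5.** Let $c_*=c_fc_p$, and consider the product measure
$$\nu^*(du)=c_*\,q(x)^\alpha\,dx\cdot\mathbf 1\{1\le w\le e^\ell\}\frac{dw}{w}$$
on $B_k$. Then $\nu^*(B(r))=c_*\ell J(r)$. Let $u^*$ be the point closest to $t$ in a Poisson process with intensity $\nu^*$. The variable $U_k=\ell^{-1}\log w_{u^*}$ is uniform on $[0,1]$.

Choose $r'<r$ with $\nu^*(B(r'))=1/\ell$ and $\nu^*(B(r))=\log\ell$. With probability at least $1-2/\ell$ we have $r'\le D_{u^*}<r$, and then $\log D_{u^*}^d=\hat L_k+O(\log\ell)$ by Lemma 8(ii). The same lemma gives $\log(1/q_r)=\ell+O(\log\ell)$.

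*Comparing $\nu^*$ with $\nu_v$ on $B(r)$.* By (R), for $w\le1/q$ the density of $\nu_v$ is
$$c_*q^\alpha w^{-1}\bigl(1+O(w^{-\eta}+(qw)^\eta)\bigr).$$
Weights above $1/q$ contribute $O(q^\alpha)$ in total. So at each position the two densities differ in $L^1(dw)$ by at most
$$Cq^\alpha\bigl(1+|\log(1/q)-\ell|\bigr)\le Cq^\alpha\bigl(\log\ell+\log(q_r/q)\bigr).$$
By Lemma 8(i), $|\nu_v-\nu^*|(B(r))\le CJ(r)\log\ell\le C\ell^{-1}\log^2\ell$.

*Comparing $\nu_v$ with $\tilde\nu_k$ on $B(r)$.* Points of weight at most $e^{\ell-2\sqrt\ell}$ have $p\le\ell^Ce^{-2\sqrt\ell}$. By Lemma 2(ii), they lose mass at most $\ell^Ce^{-\sqrt\ell}$. The heavier points have $\nu^*$-mass $2\ell^{-1/2}\log\ell$, and hence $\nu_v$-mass $O(\ell^{-1/2}\log\ell)$.

Thus $|\tilde\nu_k-\nu^*|(B(r))=O(\ell^{-1/2}\log\ell)$, and the two Poisson processes can be coupled to agree on $B(r)$ except with this probability. Finally, $p(v,t)\le Ce^{-Q_k}\le Ce^{-\ell}$ and $\mathbb P[E_k>\log\ell]\le1/\ell$. For large $\ell$ the errors sum to at most $\ell^{-1/3}$. ∎

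**Proof of Lemma 6.** Choose $r'<r$ with $J(r')=\ell^{-2}$ and $J(r)=\ell^2$. By Lemma 8(ii), both $\log r'^d$ and $\log r^d$ equal $\hat L_k+O(\log\ell)$, and $\log(1/q_r)=\ell+O(\log\ell)$. In particular, $1/q_r\ge W$.

The points of $B(r)$ with $w\ge C/q(x)$ have weight at least $W$ and $\nu_v$-mass at least $cJ(r)$. By Lemma 2(ii), $\tilde\nu_k(B(r))\ge c\ell^2-\ell\ge\ell$. So $v$ has a neighbor in $B(r)$ except with probability $e^{-\ell}$.

Fix $0<\varepsilon<\min\{\beta,\alpha-1-\beta\}$. The substitution $z=qw$ gives $\int e^{\varepsilon|\log(qw)|}pf\,dw\le Cq^{1+\beta}$. With Lemma 8(i), this yields
$$\nu_v(B(r'))\le C\ell^{-2},\qquad\int_{B(r)}e^{\varepsilon|\log(q_rw_u)|}\,\nu_v(du)\le C\ell^2.$$
Hence, except with probability $O(\ell^{-2})$, no neighbor lies in $B(r')\setminus\{t\}$, and every neighbor $u\in B(r)\setminus\{t\}$ satisfies $|\log(q_rw_u)|\le4\varepsilon^{-1}\log\ell$. The edge to $t$ and $E_k$ are handled as in Lemma 5. ∎

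**Proof of Lemma 7.** Write $M=T^2$, $w=w_v$ and $\phi=\varphi(v)$. Let $R=(w^\alpha/M)^{1/a}$ if $w\ge M$, and $R=0$ otherwise. Let $\mathcal A(v)=\mathcal A_1\cup\mathcal A_2$, where
$$\mathcal A_1=\{D/2\le D_u<D,\ \|x_u-x_v\|^d\ge R\},\qquad\mathcal A_2=\{D_u<D/2,\ D_u^d\le M\phi^{-\alpha}\}.$$

*The probability bound.* If the path stays active with $v_{k+1}\notin\mathcal A(v)$, then $v$ has no neighbor in $B(r)$, in one of two cases:

- $w\ge M$ and $r=\max\{D/2,\,D-R^{1/d}\}$;
- $r=(M\phi^{-\alpha})^{1/d}<D/2$.

In both cases $q_r\le1$ and $V_rq_r^\alpha\ge M$; in the first we use $R\ge w$. By (6) and Lemma 2(ii), $\tilde\nu_k(B(r))\ge cM-4T\ge T$. So each case has probability at most $e^{-T}$.

*The integral.* Put $\gamma=1+\beta-\kappa\in(1,\alpha)$. Since $\beta-a<\kappa<\tau-1$, the substitution $z=qw_u$ gives
$$\int w_u^\kappa\,pf\,dw_u\le C\min\{1,q^\gamma\}.$$
On $\mathcal A_2$ we have $q\le2^d\phi$. As $\kappa<1$, this set contributes at most
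$$C\phi^\gamma(M\phi^{-\alpha})^{1-\kappa}\le CM\phi^{\kappa+\delta}.$$
If $w\ge M$, then $\mathcal A_1$ contributes at most
$$CD^{-d\kappa}w^\gamma R^{1-\gamma}\le CMD^{-d\kappa}w^{\kappa-\delta/a}.$$
If $w<M$, it contributes at most $CD^{-d\kappa}w\le CMD^{-d\kappa}$. Both bounds are at most $CM\phi^\kappa w^{-\delta}$. ∎

## B The Full Trajectory Argument for Lemma 3

Here $\alpha=1+\beta$ and $b>1$. Shift time so that $k_0=0$. We write $o_K(1)$ for quantities that tend to $0$ as $K\to\infty$, uniformly in large $n$.

### B.1 Coordinates

Put
$$S_k=\log L_k,\qquad Z_k=\log\frac{L_k}{\alpha X_k},\qquad\xi_k=-\log U_k .$$
The $\xi_k$ are i.i.d. exponential variables of mean $1$. Let $z_0=\log(1+\beta/2)$, and for $z\ge-z_0$ define
$$g(z)=\max\{0,\,-\log(1+\beta-e^{-z})\}.$$
This function is nonincreasing, Lipschitz and at most $\log(2/\beta)$. It vanishes exactly on $[b,\infty)$.

If $Z_k\ge-z_0$, then (1) gives
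$$\hat L_k=L_ke^{-g(Z_k)},\qquad\frac{\hat L_k}{\alpha\ell_k}=e^{(Z_k-b)^+},\qquad Q_k\ge\frac{\beta L_k}4,\qquad\ell_k\ge\frac{\beta X_k}4.\tag{7}$$
If in addition step $k$ is regular, then with $e_k=\log(L_{k+1}/\hat L_k)$,
$$Z_{k+1}=(Z_k-b)^++\xi_k+e_k,\qquad S_{k+1}=S_k-g(Z_k)+e_k,\qquad|e_k|\le CS_ke^{-S_k}.\tag{8}$$

### B.2 The ideal chain

Let $(\bar Z_k,\bar S_k)$ follow (8) with all $e_k=0$, starting from $(Z_0,S_0)$. By (4), $S_0=\log\log n+o(1)$ and $K\le S_0-Z_0\le2K+1$. Note that $\bar Z_k\ge0$.

Call $k$ a *renewal* if $\bar Z_k\le b$. The value $\bar S_{k+1}$ differs from $\bar S_k$ only if $k$ is a renewal, and at a renewal $\bar Z_{k+1}=\xi_k$. So the cycles between renewals are i.i.d. A cycle longer than $m$ requires a sum of $m$ of the $\xi_i$ to exceed $bm$. Since $b>1$, cycle lengths have exponential tails.

Let $k_1$ be the first renewal, and let $\zeta=\min\{k:\bar S_k<K\}$.

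**Duration.** Until time $k_1$, the chain $\bar Z$ is a random walk with drift $1-b$. Hence $k_1/S_0\to1/(b-1)$ in probability as $n\to\infty$.

The exponential law of rate $\theta$ is stationary for $\bar Z$. Indeed, if $Z$ has this law, then $\mathbb P[Z>b]=\beta^\theta=1-\theta$. The Laplace transform of $(Z-b)^++\xi$ at $y$ is therefore
$$\Bigl(\theta+\frac{(1-\theta)\theta}{\theta+y}\Bigr)\frac1{1+y}=\frac\theta{\theta+y}.$$
A chain that regenerates from every initial state, with cycles of finite mean length, has a unique stationary law, and time averages of bounded functions converge almost surely to their stationary means [1, Ch. VI]. Substituting $\rho=e^{-z}$ shows that the stationary mean of $g$ is $\sigma$. The law of $\bar Z$ after time $k_1$ does not depend on $n$, so $(\zeta-k_1)/S_0\to1/\sigma$ in probability. Thus
$$\zeta/\log\log n\to C_\tau\quad\text{in probability.}\tag{9}$$

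**A good event.** Let $I_j=\{k\ge k_1:\lfloor\bar S_k\rfloor=j\}$. Let $\mathcal G$ be the event that

- $\sum_{i<k}(b-\xi_i)\ge\frac{b-1}2k-\frac K2$ for all $k\ge0$, and
- $|I_j|\le\sqrt j$ for all integers $j\ge K$.

The first condition fails with probability $o_K(1)$, by the strong law of large numbers.

For the second, let $k'$ be the first renewal with $\bar S_{k'+1}<j+1$. This is a stopping time, and $I_j\subseteq[k',\infty)$. Each later cycle begins with $\xi\le1$ independently with probability $1-1/e$, and then it lowers $\bar S$ by at least $g(1)>0$. Consider the first $\lfloor j^{1/4}\rfloor$ cycles after $k'$. If $|I_j|>\sqrt j$, then either fewer than $\lceil1/g(1)\rceil$ of them begin in this way, or one of them is longer than $j^{1/4}/2$. This has probability at most $C\exp(-cj^{1/4})$. Summing over $j\ge K$ gives $\mathbb P[\mathcal G]=1-o_K(1)$.

**Consequences of $\mathcal G$.** Put $Y_k=\bar S_k-\bar Z_k$. The first condition gives
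$$Y_k\ge\tfrac K2+\tfrac{b-1}2k\qquad(k\le k_1),\tag{10}$$
and hence $k_1\le CS_0$.

If $k\in I_j$, then all times from $k$ up to the next renewal lie in $I_j$. Since $\bar Z$ falls by at most $b$ per step, $\bar Z_k\le b|I_j|$. For large $K$ this gives
$$Y_k\ge\bar S_k/2\qquad(k_1\le k<\zeta).\tag{11}$$
Summing the bounds on $|I_j|$ and using $k_1\le CS_0$, we also get
$$\zeta-i\le C\bar S_i^2\qquad(i<\zeta).\tag{12}$$
So $\bar S_i\ge\max\{K,c\sqrt{\zeta-i}\}$ for $i<\zeta$. Together with (10) and (11), this implies
$$\sum_{i<\zeta}(\zeta-i)e^{-\bar S_i/2}=o_K(1),\qquad\sum_{k<\zeta}e^{-Y_k/3}=o_K(1).\tag{13}$$

### B.3 The path follows the ideal chain

Assume that $\mathcal G$ holds, that $k\le\zeta$, and that steps $0,\dots,k-1$ are regular.

**The coordinates stay close.** We show by induction that $|Z_k-\bar Z_k|\le z_0$ and $|S_k-\bar S_k|\le z_0$. If this holds at all earlier times, then (8) applies with $|e_i|\le e^{-\bar S_i/2}$. The map $z\mapsto(z-b)^+$ is $1$-Lipschitz and $g$ is Lipschitz, so
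$$|Z_k-\bar Z_k|\le\sum_{i<k}|e_i|,\qquad|S_k-\bar S_k|\le C\sum_{i<k}(k-i)|e_i| .$$
Both sums are $o_K(1)$ by (13), which completes the induction. By (7), it follows that $\ell_k\ge ce^{Y_k}$.

**The deficit stays small.** Let $k<\zeta$. We check that $G_k\le e^{\sqrt{\ell_k}}$, using Lemma 2(iii).

Suppose first that $k\le k_1$. Since $X_{i+1}\le\ell_i\le X_i/\beta$, we have $E_i\le\log\ell_i\le2K+b(i+1)$. So $G_k\le5e^{2K}+C(K+k)^2$, which suffices by (10).

Now let $k>k_1$, and split the indices $i<k$ into two groups.

- If $L_i\ge8L_k/\beta$, then Lemma 1(iii) and (7) give $\tilde\nu_i(B_k)\le Ce^{L_k-Q_i}\le Ce^{-\beta L_i/8}$. By (13), these terms sum to $O(1)$.
- Otherwise $\bar S_i\le\bar S_k+C$. By (12) there are $O(\bar S_k^2)$ such indices, and each contributes at most $E_i\le\log\ell_i\le S_i=O(\bar S_k)$.

Hence $G_k\le5e^{2K}+C\bar S_k^3$. This suffices by (11), because $\bar S_k\ge K$.

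**Conclusion.** On $\mathcal G$, if the first irregular step $k$ comes before $\zeta$, then the hypotheses of Lemma 5 hold at $k$, and $\sum_{i\le k}\ell_i^{-1/3}=o_K(1)$ by (13). By (5), this has probability $o_K(1)$. So with probability $1-o_K(1)$, the path is active at time $\zeta$ and $S_\zeta\le K+z_0\le K+1$. Together with (9), this proves Lemma 3. ∎

## C Failure on the Critical Line: Theorem 1(b) and (c)

Let $\alpha=1+\beta$ and $\beta\ge1/e$, so that $b\le1$.

### C.1 Upper bounds

Put $X^*=\sqrt{\log n}$, and let $U$ be uniform on $[0,1]$. We choose an increasing function $F$ and a drift $\Delta>0$.

*Case $b<1$.* Fix $\vartheta\in(0,1)$ with $e^{b\vartheta}<1+\vartheta$, and let $F(x)=x^\vartheta$ and $\Delta=1$. Then
$$\mathbb EF(Ux/\beta)-F(x)=\Bigl(\frac{e^{b\vartheta}}{1+\vartheta}-1\Bigr)x^\vartheta\le-cx^\vartheta .$$

*Case $b=1$.* Let $F(x)=(\max\{0,\log x\})^{0.9}$ and $\Delta=c_0(\log\log n)^{-1.1}$, with $c_0$ small. The variable $\chi=1+\log U$ is at most $1$ and has mean $0$ and variance $1$. For $y=\log x$ and $\chi\ge-y$, Taylor's formula gives
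$$(y+\chi)^{0.9}\le y^{0.9}+0.9\,y^{-0.1}\chi-0.045\,(y+1)^{-1.1}\chi^2.$$
The event $\chi<-y$ contributes terms that are exponentially small in $y$. So $\mathbb EF(Ux/\beta)-F(x)\le-c(\log x)^{-1.1}$ for large $x$.

In both cases let $T=\lceil F(X^*)/\Delta\rceil$. Put $F_k=F(X_k)$ if the path is active at time $k$, and $F_k=0$ otherwise. Let $\zeta$ be the first $k$ at which the path is inactive, or $X_k>X^*$, or $G_k>4T$, or $D_{v_k}<D_s/2$, or $k=T$. For $k<\zeta$ we have $\ell_k=X_k/\beta$. Call such a $k$ *low* if $X_k\le\log^3T$, and let $N$ be the number of low times.

**Low times are few.** By Lemma 4, after a low time $k$ the path is inactive at time $k+2$ with probability at least $cT^{-\beta}/\log^3T$. There are at most two values of $k$ for which the path is active at $k$ and inactive at $k+2$. Hence $\mathbb EN\le T^{\beta+o(1)}$.

**Drift.** By Lemma 1(i), the path stays active with $X_{k+1}>y$ with conditional probability at most $Ce^{X_k-\beta y}$. Since $F(y)\le1+y$, at a low time we have $\mathbb E[F_{k+1}\mid\mathcal F_k]\le C\log^3T$.

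At any other time $k<\zeta$, Lemma 5 applies, because $4T\le e^{\sqrt{\ell_k}}$. Therefore
$$\mathbb E[F_{k+1}\mid\mathcal F_k]\le\int_0^1F(uX_k/\beta)\,du+\ell_k^{-1/3}F(2X_k/\beta)+CX_ke^{-X_k}\le F_k-\Delta .$$
Summing over $k<\zeta$ gives
$$\mathbb EF_\zeta+\Delta\,\mathbb E\zeta\le F_0+C\log^3T\cdot\mathbb EN\le T^{\beta+o(1)}.$$

**Conclusion.** By Markov's inequality, the probability that $F_\zeta>F(X^*)$ or $\zeta=T$ is at most $T^{\beta+o(1)}/F(X^*)$. The probability that $G_\zeta>4T$ is at most $e^{-T}$.

Otherwise, success requires $D_{v_\zeta}<D_s/2$. Then one of the first $T$ hops has length at least $D_s/(2T)$ and starts at a vertex of weight $n^{o(1)}$. By Lemma 1(ii) and the bound on $p(v_k,t)$, this has probability $n^{-\Omega(1)}$. Thus
$$P_n\le T^{\beta+o(1)}/F(X^*).$$
For $b<1$ this is $(\log n)^{-\vartheta(1-\beta)/2+o(1)}$. For $b=1$ we have $T=\Theta((\log\log n)^2)$, and the bound is $(\log\log n)^{2/e-0.9+o(1)}$. Since $2/e<0.74$, both upper bounds follow. ∎

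### C.2 Lower bound

By (3), with probability $(\log n)^{-O(1)}$ the path is active at time $1$ with $X_1\ge\log\log n$. From then on, while $Q_k>\log\log n$, we require step $k$ to be regular with $U_k\ge(1+\beta)/2$. Such a step gives
$$\frac{X_{k+1}}\beta\ge\frac{1+\beta}{2\beta}\,\ell_k,\qquad Q_{k+1}\le Q_k-\frac{1-\beta}4\,\ell_k .$$
So $X_k$ grows geometrically while $\ell_k=X_k/\beta$. Once $\ell_k=Q_k$, this equality persists and $Q_k$ shrinks geometrically. The number of required steps is therefore $O(\log\log n)$.

During these steps, $\ell_k\ge\log\log n$ and $G_k=O((\log\log n)^2)$. So Lemma 5 applies, and each requirement is met with probability at least $(1-\beta)/4$. At the end, $\varphi(v_k)\ge1/\log n$, so $p(v_k,t)\ge c(\log n)^{-\alpha}$. Multiplying these probabilities gives $P_n\ge(\log n)^{-O(1)}$. ∎

## D The Exponent Below the Critical Line: Theorem 1(d)

Here $0<a<\beta<1$.

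### D.1 Upper bound

Fix $\kappa\in(\beta-a,\lambda)$ and $\varepsilon\in(0,1)$. Let $T=\lceil(\log n)^{3/(1-a)}\rceil$, and take $\delta$, $C_1$ and $\mathcal A(v)$ from Lemma 7. Define the potential
$$\Phi(u)=\varphi(u)^\kappa+\Lambda D_u^{-d\kappa},\qquad\Lambda=T\,(2C_1T^2)^{\kappa/\delta}=n^{o(1)}.$$

**Claim.** *If $v=v_k$ satisfies $\varphi(v)\le n^{-\varepsilon}$, then*
$$\mathbb E\bigl[\Phi(v_{k+1});\ v_{k+1}\in\mathcal A(v)\setminus\{t\}\bigm|\mathcal F_k\bigr]\le(1+C/T)\,\Phi(v).$$

*Proof.* Suppose that $w_v>n^{a\varepsilon/4}$. Since $\Phi\le(1+\Lambda)\varphi^\kappa$, Lemma 7 bounds the left side by $n^{-\Omega(1)}\varphi(v)^\kappa$.

Now suppose that $w_v\le n^{a\varepsilon/4}$. We have $C_1T^2\varphi(v)^\delta\le1/2$. Distinguishing whether $w_v^\delta\ge2C_1T^2$, Lemma 7 bounds the contribution of the first term of $\Phi$ by
$$\varphi(v)^\kappa+(\Lambda/T)D_v^{-d\kappa}.$$
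For the second term, let $r=(1-1/T)D_v$. Outside $B(r)$ we have $D_u^{-d\kappa}\le(1+C/T)D_v^{-d\kappa}$. On $B(r)$ we have $q\le T^d\varphi(v)$. The weights have a finite $\alpha$-th moment and $D_v^d\ge n^\varepsilon$, so
$$\int_{B(r)}D_u^{-d\kappa}\,d\nu_v\le C\bigl(T^d\varphi(v)\bigr)^\alpha D_v^{d(1-\kappa)}\le CT^{d\alpha}n^{-a\varepsilon/2}D_v^{-d\kappa}\le D_v^{-d\kappa}/T.$$
Adding the contributions proves the claim. ∎

Let $\mathcal E_k$ be the event that the path is active at time $k$ and that, for all $i<k$,
$$G_i\le4T,\qquad\varphi(v_i)\le n^{-\varepsilon},\qquad v_{i+1}\in\mathcal A(v_i).$$
By the claim, $\mathbb E[\Phi(v_k);\mathcal E_k]\le e^C\Phi(s)=n^{-\kappa+o(1)}$ for all $k\le T$. If the routing succeeds, then one of the following occurs.

1. For some $k<T$, the event $\mathcal E_k$ holds, and $\varphi(v_k)>n^{-\varepsilon}$ or $v_{k+1}=t$. By Markov's inequality and $p(v_k,t)\le C\varphi(v_k)^\kappa$, this has probability at most $T(n^{\varepsilon\kappa}+C)\,n^{-\kappa+o(1)}$.
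2. The event $\mathcal E_T$ holds. By Lemma 4, this has probability at most $(1-cT^{-a}/\log n)^{\lfloor T/2\rfloor}\le\exp(-c\log^2n)$.
3. Neither holds. Then, before time $T$, either the deficit exceeds $4T$ or the exceptional event of Lemma 7 occurs. This has probability at most $(2T+1)e^{-T}$.

So $P_n\le n^{-(1-\varepsilon)\kappa+o(1)}$. Letting $\varepsilon\downarrow0$ and $\kappa\uparrow\lambda$ gives $P_n\le n^{-\lambda+o(1)}$. ∎

### D.2 Lower bound

Define
$$W_0=D_s^{d/\alpha},\qquad W_{j+1}=W_j^a,\qquad r_j=\tfrac12W_j^{\alpha/d}.$$
Then $r_0=D_s/2$ and $r_j^d=\Theta(W_jW_{j+1})$. Let $m$ be the largest index with $W_m\ge\log n$. We have $m=O(\log\log n)$ and $W_m\le(\log n)^{1/a}$, and $r_{j+1}=o(r_j)$ uniformly for $j\le m$.

Fix a geodesic from $x_s$ to $x_t$. Let $A_j$ be the set of points with weight in $[W_j,2W_j]$ that lie within distance $r_j/4$ of the point of the geodesic at distance $r_j$ from $x_s$. Define $A_j'$ in the same way from $x_t$, so that $A'_0=A_0$. Each of $A_j$ and $A'_j$ has $\mu$-measure $\Theta(W_j^{-(\beta-a)})$.

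Consider sequences $v_0,\dots,v_{2m+2}$ that run through
$$s,\ A_m,\dots,A_1,\ A_0,\ A_1',\dots,A_m',\ t.$$
Their distances to $t$ decrease. By (2), the density of such a sequence as the routing path, with respect to $\mu^{\otimes(2m+1)}$, is at least
$$\prod_{i=0}^{2m+1}p(v_i,v_{i+1})\ \prod_{i+2\le j}\bigl(1-p(v_i,v_j)\bigr)\ \prod_{i=0}^{2m}e^{-\nu_{v_i}(B(D_{v_{i+1}}))}.$$
We bound the three products in turn.

*Consecutive pairs.* Between levels $j+1$ and $j$ we have $z=\Theta(W_jW_{j+1}/r_j^d)=\Theta(1)$, so $p\ge c$. The first and last edges have probability $(\log n)^{-O(1)}$.

*Other pairs.* Treat $s$ and $t$ as having level $m+1$. A pair on the same side, with levels $j$ and $i\ge j+2$, has $z\le CW_{j+2}/W_{j+1}$. A pair on opposite sides of $A_0$ has $z\le CW_1/W_0$. In both cases $z\le C(\log n)^{a-1}$. There are $O(m^2)$ pairs, so the second product is $1-o(1)$.

*Empty balls.* The weights have a finite $\alpha$-th moment, so Lemma 8(i) gives $\nu_v(B(r))\le CV_rq_r^\alpha$. For a hop from $A_{j+1}$ to $A_j$, this is at most $CW_{j+1}^\alpha r_j^{-da}=O(1)$. For a hop from $A_j'$ to $A_{j+1}'$, it is at most $Cr_{j+1}^dW_{j+1}^{-\alpha}=O(1)$. For the hop from $s$, use Lemma 1(i). So the third product is at least $c^m$.

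Integrating the density gives
$$P_n\ge c^m(\log n)^{-O(1)}\,W_0^{-(\beta-a)(1+2a+2a^2+\cdots)}=(\log n)^{-O(1)}\,W_0^{-\alpha\lambda}=n^{-\lambda}(\log n)^{-O(1)}.\qquad∎$$

## E Bounded Fluctuations Above the Critical Line: Theorem 2(b)

Let $\alpha>\tau-1$. Fix a large $K$, put $W=e^K$, and let $k_0$ be the first active time with $w_{v_k}\ge W$.

**Start phase.** From a vertex of weight below $W$, the path becomes inactive with probability at least $e^{-CW}$. Together with Lemma 1(i) and (ii), this gives a constant $T=T(K)$ with the following property. Except with probability $1/K+o(1)$, either the routing fails, or
$$k_0\le T,\qquad X_{k_0}\le T,\qquad D_{v_{k_0}}\ge D_s/2.$$

Next we bound the deficit among heavy points. By Lemma 2(iii),
$$G^W_{k_0}\le\sum_{i<k_0}\tilde\nu_i\bigl(B_{i+1}\cap\{w_u\ge W\}\bigr).$$
Given $\mathcal F_i$, a point $u\in B_i$ lies in $B_{i+1}$ with probability at most $(1-p(v_i,t))e^{-\tilde\nu_i(B(D_u))}$. By (2), on $\{i<k_0\}$ the $i$-th summand therefore has conditional mean at most $\mathbb P[k_0=i+1\mid\mathcal F_i]$. So the sum has mean at most $1$, and $\mathbb P[k_0<\infty,\ G_{k_0}^W>K]\le1/K$.

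**Main part.** Assume that these bounds hold, and shift time so that $k_0=0$. Let $k_1$ be the first time with $X_k/\beta\ge Q_k$, and let $\zeta$ be the first time with $Q_k<K/\beta$. We describe the path for as long as its steps are regular. By Lemma 6,
$$X_{k+1}=\ell_k+O(\log\ell_k),\qquad Q_{k+1}=Q_k-(1-\beta)\ell_k+O(\log\ell_k).$$

For $k<k_1$ we have $\ell_k=X_k/\beta$, so
$$\log X_{k+1}=\log X_k+b+O(\ell_k^{-1/2}),\qquad L_{k+1}=L_k+O(\log\log n).$$
The errors $\ell_k^{-1/2}$ are summable, because $\ell_k$ grows geometrically. At time $k_1$ we have $L_{k_1}=(1+o(1))\log n$ and $Q_{k_1}\ge\beta Q_{k_1-1}/2$. So both $X_{k_1}$ and $Q_{k_1}$ are $\Theta(\log n)$, and $k_1=b^{-1}\log\log n+O_K(1)$.

For $k_1\le k<\zeta$, induction gives $\ell_k=Q_k$, $L_k\le C\ell_k$, and
$$\log Q_{k+1}=\log Q_k-b+O(\ell_k^{-1/2}).$$
Consequently,
$$\zeta=2b^{-1}\log\log n+O_K(1),\qquad L_\zeta=O(K),\qquad\sum_{k<\zeta}1/\ell_k=O(1/K).\tag{14}$$

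It remains to check the hypotheses of Lemma 6 at each $k<\zeta$, assuming that the earlier steps are regular. We have $\ell_k\ge K/\beta$, so $W\le e^{\beta\ell_k}$. We claim that $\sum_{i<k}\tilde\nu_i(B_k)\le C\log^2\ell_k$.

- If $k\le k_1$, there are $O(\log\ell_k)$ terms, each at most $E_i=O(\log\ell_k)$.
- If $k>k_1$, the indices with $Q_i\ge2L_k$ contribute at most $\sum_iCe^{-Q_i/2}=O(1)$. This uses Lemma 1(iii) and the fact that $Q_i$ falls by at least $1$ per step.
- If $k>k_1$, the remaining indices have $\ell_i\le Q_i\le C\ell_k$, so each contributes $O(\log\ell_k)$. Only $O(1)$ of them satisfy $i\ge k_1$, and an index $i<k_1$ can occur only when $\ell_k=\Omega(\log n)$. So there are $O(\log\ell_k)$ of them.

Hence $G_k^W\le K+C\log^2\ell_k\le\ell_k$ for large $K$, as required. By (5) and (14), all steps before $\zeta$ are regular except with probability $O(1/K)$.

**End phase.** From time $\zeta$ on, the path stays in a fixed ball around $t$ that contains $O_K(1)$ vertices in expectation. Therefore
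$$\lim_{M\to\infty}\limsup_{n\to\infty}\ \mathbb P\bigl[\text{success and }|H_n-2b^{-1}\log\log n|>M\bigr]\le C/K.$$
Since $K$ is arbitrary, the limit is $0$. Dividing by $P_n=\Omega(1)$ from [8] proves Theorem 2(b). ∎
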